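\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\sX{\mathsf{X}}
\def\sZ{\mathsf{Z}}
\def\cA{\mathscr{A}}
\def\cC{\mathscr{C}}
\def\cK{\mathscr{K}}
\def\cN{\mathscr{N}}
\def\cO{\mathscr{O}}
\def\cR{\mathscr{R}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\cV{\mathscr{V}}
\def\cX{\mathscr{X}}
\def\cZ{\mathscr{Z}}
\def\bp{\mathbf{p}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\eps{\varepsilon}
\def\setminus{\smallsetminus}
\def\lra{\longrightarrow}
\def\hk{hyper-K\"ahler}
\def\bw#1{{\textstyle\bigwedge^{#1}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\KKK}{K3}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\NS}{NS}
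\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title[Projective resolutions of singular EPW cubes]{On the projective resolutions of singular EPW cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzo described the singularities of the EPW cubes attached to Lagrangian subspaces with no decomposable vectors, and proved that they have a projective \hk\ small resolution. We give a short proof of this theorem. The local structure comes from the Gorenstein property of the Segre fourfold, and projectivity from the fact that the Euler sequence does not split. We use neither period maps nor the minimal model program.
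\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

EPW cubes are \hk\ sixfolds obtained as double covers of Lagrangian degeneracy loci. They were discovered by Iliev--Kapustka--Kapustka--Ranestad in~\cite{ikkr}, and we begin by recalling their definition.

Fix a complex vector space $V_6$ of dimension $6$ and a volume form on it, so that the wedge product is a symplectic form on $\bw3V_6$. We write $G\coloneqq\Gr(3,V_6)$, and $\LG$ for the $55$-dimensional variety of Lagrangian subspaces of $\bw3V_6$. Each $[U]\in G$ defines a Lagrangian subspace $T_U\coloneqq\bw2U\wedge V_6$, and each $[A]\in\LG$ defines the loci
$$
\sZ_A^{\ge k}\coloneqq\{[U]\in G\mid \dim(A\cap T_U)\ge k\},\qquad \sZ_A^k\coloneqq\sZ_A^{\ge k}\setminus\sZ_A^{\ge k+1},
$$
whose scheme structures are given by the minors of the pairing $A\times T_U\to\C$. Consider the closed subsets
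$$
\Sigma\coloneqq\{[A]\in\LG\mid \P(A)\cap G\ne\varnothing\},\qquad
\Gamma\coloneqq\{[A]\in\LG\mid \sZ_A^{\ge4}\ne\varnothing\}.
$$
For $[A]\notin\Sigma$, Debarre and Kuznetsov defined in \cite[Theorem~5.7]{dk} a double cover
$$
g\colon\widetilde\sZ_A^{\ge2}\lra\sZ_A^{\ge2},
$$
whose construction is recalled in Section~\ref{sec:cover}. Our starting point, as in \cite{riz}, is the following result (\cite[Theorem~1.1]{ikkr} and \cite[Lemma~5.8]{dk}): \emph{for $[A]\notin\Sigma\cup\Gamma$, the EPW cube $\widetilde\sZ_A^{\ge2}$ is a smooth \hk\ sixfold of $\KKK^{[3]}$-type, on which $g^*\cO(1)$ has square $4$ and divisibility~$2$.}

Our purpose is to give a simpler proof of the main theorem of~\cite{riz}, which describes what happens along $\Gamma$.

\begin{theo}[Rizzo]\label{theo:main}
Let $[A]\in\Gamma\setminus\Sigma$.
\begin{enumerate}
\item[\rm(a)] One has $\sZ_A^{\ge4}=\sZ_A^4$, and this scheme consists of finitely many reduced points $z_1,\dots,z_r$. For $[A]$ general in $\Gamma$, one has $r=1$.
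\item[\rm(b)] Each $z_i$ has a single preimage $\tilde z_i$ by $g$, and $\tilde z_1,\dots,\tilde z_r$ are the singular points of $\widetilde\sZ_A^{\ge2}$. The analytic germ at $\tilde z_i$, hence also the tangent cone, is that of the affine cone over the incidence variety $I\subset\P^3\times(\P^3)^\vee$. The blowup $\widetilde\sX_A$ of these points is smooth, with exceptional divisors $E_i\simeq I$ of normal bundle $\cO(-1,-1)$. For every choice $\eps$ of one of the two projections of each $E_i$, contracting the $E_i$ accordingly gives an analytic small resolution $c_\eps\colon\sX_A^\eps\to\widetilde\sZ_A^{\ge2}$, whose exceptional locus consists of $r$ disjoint copies of $\P^3$.
\item[\rm(c)] For some $\eps$, the manifold $\sX_A^\eps$ is a projective \hk\ sixfold of $\KKK^{[3]}$-type. The line bundle $H\coloneqq c_\eps^*g^*\cO(1)$ is big and nef, of square $4$ and divisibility $2$, and its large multiples define the projective contraction $c_\eps$. The same holds for the opposite choice $-\eps$, which corresponds to flopping all the $\P^3$.
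\end{enumerate}
\end{theo}

Items~(a) and~(b) rest on the nondegeneracy of a tensor $\bp_i\in\Sym^2(A\cap T_{U_i})$ attached to the point $z_i=[U_i]$. In \cite{riz}, this is obtained by a case analysis of the quadrics containing $\P^2\times\P^2$ and of the Cremona transformation that they define. We observe in Proposition~\ref{prop:rK} that $\bp_i$ is the multiplication of an Artinian Gorenstein algebra with Hilbert function $(1,4,1)$. The same tensor is the conormal vector to a branch of $\Gamma$ at $[A]$, so that $r=1$ at all smooth points of $\Gamma\setminus\Sigma$ (Section~\ref{sec:gamma}). This replaces the parameter count of \cite{riz}. For Item~(b), we keep the strategy of O'Grady \cite[Section~3]{og} and Rizzo, which is to build a simultaneous resolution from a local model (Section~\ref{sec:cover}).

The main simplification concerns Item~(c). The proof in \cite{riz} first produces an abstract projective resolution, using the comparison of the periods of EPW cubes and double EPW sextics, the surjectivity of the period map, the global Torelli theorem, and the base-point-free theorem. It then identifies this resolution with some $\sX_A^\eps$ by a study of local class groups. Another way to the first step is the general fact that a smoothable projective symplectic variety has a symplectic resolution (see \cite[Section~4]{klsv} and \cite[Proposition~4.3]{sac}), which depends on the minimal model program and on Namikawa's theorem \cite{nam}.

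We work instead directly on $\sX_A^\eps$ (Section~\ref{sec:proj}). The symplectic form turns the Kodaira--Spencer class of a smoothing into a class of type $(1,1)$, whose restriction to each exceptional $\P^3$ is the class of the Euler sequence, hence nonzero. Hodge theory on the projective manifold $\widetilde\sX_A$ then gives a divisor of nonzero degree on each $\P^3$, and the signs of these degrees tell us which $\eps$ to take. The link between the deformations of a Lagrangian submanifold and the restriction of $(1,1)$-classes is due to Voisin \cite{voi}. Huybrechts used it in \cite{huy} to deform Mukai flops (see also \cite{fu}), going from a class which is nonzero on the projective space to the Euler sequence; we read his computation backwards. The argument also shows that \emph{all} the $\sX_A^\eps$ are projective when the $\bp_i$ are linearly independent, for instance when $r\le2$ (Corollary~\ref{coro:all}).

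No result of \cite{riz} is used. Besides the theorem on smooth EPW cubes quoted above and textbook complex geometry, we need two classical facts.
\begin{itemize}
\item The $2\times2$ minors of a square matrix of indeterminates define a normal Gorenstein domain (\cite[Theorems~7.3.1 and~7.3.6]{bh}).
\item On a \hk\ manifold of $\KKK^{[3]}$-type, the Beauville--Bogomolov form $q_{\rm BB}$ satisfies the Fujiki relation $\int a^6=15\,q_{\rm BB}(a)^3$ for all $a\in H^2$, and $H^{1,1}$ is orthogonal to $H^{2,0}\oplus H^{0,2}$ (\cite{bea,fuj}).
\end{itemize}

\section{The degeneracy loci $\sZ_A^{\ge k}$}\label{sec:loci}

In this section, we prove the first half of Theorem~\ref{theo:main}(a), in the following form.

\begin{theo}\label{theo:loci}
Let $[A]\notin\Sigma$. For $k\le3$, the scheme $\sZ_A^k$ is smooth of codimension $k(k+1)/2$ in $G$. The scheme $\sZ_A^{\ge4}$ is finite and reduced, and $\sZ_A^{\ge5}$ is empty.
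\end{theo}

The tangent space to $\LG$ at a point $[L]$ is identified with $\Sym^2L^\vee$: a tangent vector $\varphi\colon L\to\bw3V_6/L$ corresponds to the quadratic form $w\mapsto w\wedge\varphi(w)$.

\subsection{The tangent map to $[U]\mapsto[T_U]$}\label{subsec:tangent}

Fix a decomposition $V_6=U_0\oplus U_\infty$, with $[U_0]\in G$, and an adapted basis $(e_1,\dots,e_6)$ of volume $1$. Set $e\coloneqq e_1\wedge e_2\wedge e_3$. We extend the elements of $\Hom(U_0,U_\infty)=T_{G,[U_0]}$ by zero on $U_\infty$ and let them act on $\bw\bullet V_6$ by derivations. These derivations commute with each other, and each $w\in T_{U_0}$ can be written uniquely as
$$
w=me+Me,\qquad m\in\C,\quad M\in\Hom(U_0,U_\infty).
$$
If $\rk(M)\le1$, then $w$ is decomposable: we may assume $Me_1=Me_2=0$, and then $w=e_1\wedge e_2\wedge(me_3+Me_3)$. We also note that $\bw3U\subset T_{U_0}$ if and only if $\dim(U\cap U_0)\ge2$, so that $\cC_{U_0}\coloneqq G\cap\P(T_{U_0})$ has dimension $5$.

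The tangent map to $[U]\mapsto[T_U]$ sends $B=(b_{ij})\in T_{G,[U_0]}$ to the quadratic form
\begin{equation}\label{eq:cofactors}
w\longmapsto w\wedge Bw=Me\wedge BMe=-e\wedge BM^2e=-2\sum_{i,j}b_{ij}M^{ij},
\end{equation}
where the $M^{ij}$ are the cofactors of $M$ (compare with \cite[Lemma~2.7]{ikkr}). The last equality is obtained by differentiating $e\wedge M^3e=6\det(M)$ in the direction $B$.

\subsection{The restriction map $r_K$}

For a subspace $K\subset T_{U_0}$, restricting the forms \eqref{eq:cofactors} to $K$ gives a linear map
$$
r_K\colon T_{G,[U_0]}\lra\Sym^2K^\vee .
$$

\begin{prop}\label{prop:rK}
Assume $\P(K)\cap G=\varnothing$ and set $k\coloneqq\dim(K)$. Then $k\le4$ and
\begin{itemize}
\item[\rm(a)] if $k=4$, the map $r_K$ is injective and its image is the hyperplane defined by a tensor $\bp\in\Sym^2K$ of rank $4$;
\item[\rm(b)] if $k\le3$, the map $r_K$ is surjective.
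\end{itemize}
\end{prop}

\begin{proof}
The map $w\mapsto M$ identifies $K$ with a space of $3\times3$ matrices such that $\P(K)$ is disjoint from the Segre fourfold $\P^2\times\P^2\subset\P^8$. This forces $k\le4$. By \eqref{eq:cofactors}, the image of $r_K$ is spanned by the restrictions to $K$ of the $2\times2$ minors.

Assume $k=4$. The homogeneous coordinate ring of the Segre fourfold is Gorenstein of dimension $5$, with Hilbert series
$$
\sum_{n\ge0}\binom{n+2}{2}^2u^n=\frac{1+4u+u^2}{(1-u)^5}.
$$
The five linear equations of $K$ form a system of parameters in this ring, hence a regular sequence. The quotient
$$
R=\Sym^\bullet K^\vee/(\im(r_K))
$$
is therefore an Artinian Gorenstein algebra with Hilbert function $(1,4,1)$. Since $\dim(R_2)=1$, the image of $r_K$ has dimension $9$, so $r_K$ is injective. The equation $\bp$ of this image is the multiplication $K^\vee\times K^\vee\to R_2\simeq\C$. It is nondegenerate because the socle of $R$ has dimension~$1$, hence is equal to $R_2$.

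Assume $k\le3$. The join of the Segre fourfold with a linear space of dimension at most $2$ is not the whole of $\P^8$, so we can enlarge $K$ to a $4$-dimensional space $K'$ of matrices with no element of rank $1$. A tensor in $\Sym^2K\subset\Sym^2K'$ that annihilates $\im(r_K)$ is a multiple of the rank-$4$ tensor attached to $K'$. As its rank is at most $3$, it is zero.
\end{proof}

\begin{rema}
Item~(b) is \cite[Lemma~2.8]{ikkr} and Item~(a) is \cite[Proposition~2.3]{riz}, with different proofs. When the determinantal cubic surface in $\P(K)=\P^3$ is smooth, $\bp$ is a classical object: it gives the Schur quadric (see \cite{doka}).
\end{rema}

\subsection{Local description and proof of Theorem~\ref{theo:loci}}\label{subsec:local}

Let $\cZ^{\ge k}$ and $\cZ^k$ be the subschemes of $\LG\times G$ with fibers $\sZ_A^{\ge k}$ and $\sZ_A^k$, defined by the same minors. Fix a point $([A_0],[U_0])$ and set $K\coloneqq A_0\cap T_{U_0}$.

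Choose a Lagrangian subspace transverse to both $A_0$ and $T_{U_0}$. For $([A],[U])$ near our point, $A$ and $T_U$ are the graphs of quadratic forms $q_A$ and $q_U$ on $T_{U_0}$, and the pairing $A\times T_U\to\C$ becomes the symmetric form $q\coloneqq q_U-q_A$. At the base point, the kernel of $q$ is $K$. Write $q$ in blocks with respect to a decomposition $T_{U_0}=K\oplus J$. The block $q_{JJ}$ is invertible near the base point, and completing the square gives
\begin{equation}\label{eq:split}
q\simeq\Psi\oplus q_{JJ},\qquad\text{where }\Psi\coloneqq q_{KK}-q_{KJ}\,q_{JJ}^{-1}\,q_{JK}\in\Sym^2K^\vee.
\end{equation}
Thus, for every $j$, the scheme $\cZ^{\ge j}$ is locally the preimage by $\Psi$ of the scheme of forms of corank at least $j$. The blocks $q_{KK}$, $q_{KJ}$, and $q_{JK}$ vanish at the base point, so $\Psi$ vanishes there and its differential is
\begin{equation}\label{eq:dPsi}
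d\Psi(\xi,B)=r_K(B)-\xi\vert_K,\qquad \xi\in\Sym^2A_0^\vee,\quad B\in T_{G,[U_0]}.
\end{equation}
In particular, $\Psi$ is a submersion.

\begin{proof}[Proof of Theorem~\ref{theo:loci}]
Let $[A_0]\notin\Sigma$ and $[U_0]\in\sZ_{A_0}^k$. Near $[U_0]$, the scheme $\sZ_{A_0}^{\ge k}$ is the zero scheme of $\Psi([A_0],\cdot)$, whose differential is $r_K$. By Proposition~\ref{prop:rK}, either $k\le3$ and this map is a submersion, or $k=4$ and it is an immersion.
\end{proof}

\section{The divisor $\Gamma$ in the Lagrangian Grassmannian}\label{sec:gamma}

For $[A]\in\Gamma\setminus\Sigma$, we write $\sZ_A^4=\{z_1,\dots,z_r\}$, with $z_i=[U_i]$, and $K_i\coloneqq A\cap T_{U_i}$. Proposition~\ref{prop:rK} provides tensors $\bp_i\in\Sym^2K_i\subset\Sym^2A$, which we view as cotangent vectors to $\LG$ at $[A]$. The next result completes the proof of Theorem~\ref{theo:main}(a).

\begin{prop}\label{prop:gamma}
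The locus $\Gamma$ is an irreducible divisor not contained in $\Sigma$. Near a point $[A]\in\Gamma\setminus\Sigma$, it is the union of $r$ smooth hypersurfaces $\Gamma_1,\dots,\Gamma_r$, where $\Gamma_i$ is the isomorphic image of the germ of $\cZ^{\ge4}$ at $([A],z_i)$. The tangent space to $\Gamma_i$ at $[A]$ is $\bp_i^\perp$, and these $r$ hyperplanes are pairwise distinct. In particular, $r=1$ if and only if $\Gamma$ is smooth at $[A]$.
\end{prop}

\begin{proof}
The triples $(U,K,A)$ with $\dim(K)=4$ and $K\subset A\cap T_U$ form a bundle with fibers $\LG(K^\perp/K)$ over a $\Gr(4,10)$-bundle over $G$. Its image $\Gamma$ is therefore irreducible.

Fix $U$ and take $K\subset T_U$ general of dimension $4$. Then $\P(K)$ misses the fivefold $\cC_U\subset\P^9$. The hyperplanes $w^\perp$, for $w\in T_U$, cut out on the ninefold $G$ a linear system with base locus $\cC_U$, so $G\cap\P(K^\perp)$ has dimension $5$. Any decomposable vector of a Lagrangian $A\supset K$ gives a point of this set, and containing a given vector of $K^\perp\setminus K$ is a condition of codimension $6$ in $\LG(K^\perp/K)$. Hence a general $A\supset K$ lies in $\Gamma\setminus\Sigma$.

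Let now $[A]$ be any point of $\Gamma\setminus\Sigma$. Near $([A],z_i)$, the scheme $\cZ^{\ge4}=\Psi^{-1}(0)$ is smooth, with tangent space $\{(\xi,B)\mid\xi\vert_{K_i}=r_{K_i}(B)\}$ by \eqref{eq:dPsi}. By Proposition~\ref{prop:rK}(a), this space projects isomorphically onto $\bp_i^\perp\subset\Sym^2A^\vee$. This gives the hypersurfaces $\Gamma_i$, and they cover $\Gamma$ near $[A]$ because $\cZ^{\ge4}\to\LG$ is proper.

Since $\bp_i$ has rank $4$, the image of $\bp_i\colon A^\vee\to A$ is $K_i$. If $\bp_i^\perp=\bp_j^\perp$ with $i\ne j$, we thus have $K_i=K_j\subset T_{U_i}\cap T_{U_j}$. In a basis of $V_6$ adapted to $U_i$ and $U_j$, this intersection is spanned by $0$, $4$, or $6$ monomials, according to whether $\dim(U_i\cap U_j)$ is $0$, $1$, or $2$. The first case is impossible. In the second, $K_i$ contains a monomial. In the third, $K_i$ meets nontrivially the $4$-dimensional subspace $\bw2(U_i\cap U_j)\wedge V_6$, all of whose elements are decomposable. Both conclusions contradict $[A]\notin\Sigma$.
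\end{proof}

\section{The double cover $\widetilde\sZ_A^{\ge2}\to\sZ_A^{\ge2}$}\label{sec:cover}

From now on, we fix $[A]\in\Gamma\setminus\Sigma$ and a small ball $\cV\subset\LG\setminus\Sigma$ around it, which we shrink when needed. A subscript $\cV$ denotes restriction over $\cV$.

We recall the construction of \cite[Theorems~4.2 and~5.7]{dk}, carrying it out over $\cV$. Let $\cA$ and $\cT$ be the two tautological Lagrangian bundles on $\cV\times G$. The line bundle $\det(\cA)$ is trivial, and $\det(\cT)\simeq\cO(-4)$ since $\cT$ is an extension of $T_G(-1)$ by $\cO(-1)$. On $\cZ_\cV^2$, the bundle $\cK\coloneqq\cA\cap\cT$ has rank $2$ and the pairing between $\cA/\cK$ and $\cT/\cK$ is perfect. Its determinant is a nowhere vanishing section of $(\det(\cK)\otimes\cO(2))^{\otimes2}$, whose square roots form an \'etale double cover of $\cZ^2_\cV$. For $[A']\in\cV$, the variety $\widetilde\sZ_{A'}^{\ge2}$ is the normalization of $\sZ_{A'}^{\ge2}$ in the induced cover of $\sZ_{A'}^2$. Likewise, we let
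$$
\widetilde\cZ_\cV\lra\cZ_\cV^{\ge2}
$$
be the normalization of $\cZ_\cV^{\ge2}$ in the cover of $\cZ_\cV^2$.

\subsection{Local models}\label{subsec:models}

We use the chart of Section~\ref{subsec:local} at a point of $\cZ_\cV^k$, where $k\in\{2,3,4\}$. By~\eqref{eq:split}, the determinant above is the product of the discriminant of the form induced by $\Psi$ on $K/\ker(\Psi)$ and of a unit defined on the whole chart. This unit has a holomorphic square root if the chart is small. Our \'etale cover is therefore the pullback by $\Psi$ of the cover of the space of forms of rank $k-2$ given by the square roots of the discriminant.

Let $\cS\subset\Sym^2K^\vee$ be the variety of forms of rank at most $k-2$. Its normalization $\widetilde\cS$ in that cover is as follows.
\begin{itemize}
\item If $k=2$, then $\cS$ is a point and $\widetilde\cS$ consists of two points.
\item If $k=3$, then $\widetilde\cS=K^\vee$, with the map $x\mapsto x^2$, since the discriminant of $x^2$ is $x^{\otimes2}$.
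\item If $k=4$, then $\widetilde\cS=\{x\otimes y\mid x,y\in K^\vee\}$, with the map $x\otimes y\mapsto xy$. Indeed, the discriminant of a rank-$2$ form $xy$ is $-\frac14(x\wedge y)^{\otimes2}$, and its two square roots correspond to the two preimages $x\otimes y$ and $y\otimes x$.
\end{itemize}
In each case, the variety described is normal and finite over $\cS$, as required. Since $\Psi$ is a submersion, $\widetilde\cZ_\cV$ is locally the pullback of $\widetilde\cS$ by $\Psi$.

For $k=4$, a basis of $K$ identifies $\widetilde\cS$ with the first of the two cones
$$
\cR\coloneqq\{\mu\in\End(\C^4)\mid\rk(\mu)\le1\},\qquad \cN\coloneqq\{\mu\in\cR\mid\tr(\mu)=0\}.
$$
The second is the affine cone over $I$. The cone $\cR$ has two resolutions
\begin{align*}
\cR^+&\coloneqq\{([x],\mu)\in\P^3\times\cR\mid\mu\in x\otimes(\C^4)^\vee\},\\
\cR^-&\coloneqq\{([y],\mu)\in(\P^3)^\vee\times\cR\mid\mu\in\C^4\otimes y\},
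\end{align*}
which are isomorphisms over $\cR\setminus\{0\}$. Each is the total space of $\cO_{\P^3}(-1)^{\oplus4}$, on which the trace is the surjection in the Euler sequence
\begin{equation}\label{eq:euler}
0\lra\Omega^1_{\P^3}\lra\cO_{\P^3}(-1)^{\oplus4}\xrightarrow{\ \tr\ }\cO_{\P^3}\lra0.
\end{equation}
Thus $\tr\colon\cR^\pm\to\C$ is a submersion, and its zero fiber $\cN^\pm$ is the total space of $\Omega^1_{\P^3}$. It follows that the Cartier divisor $\cN$ in the Cohen--Macaulay variety $\cR$ is smooth outside the origin, hence normal, and that $\cN^\pm\to\cN$ is a small resolution with exceptional locus $\P^3$.

The blowup of the origin in $\cN$ is the total space
$$
\{([x],[y],\mu)\in I\times\cN\mid\mu\in\C\,x\otimes y\}
$$
of $\cO_I(-1,-1)$. Forgetting $[y]$ or $[x]$ maps it onto $\cN^+$ or $\cN^-$, and induces the two projections on the exceptional divisor $I$.

\subsection{Singularities and simultaneous resolution}

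\begin{prop}\label{prop:normalform}
The proper map $\widetilde\cZ_\cV\to\cV$ has fibers $\widetilde\sZ^{\ge2}_{A'}$ and is smooth outside the preimage of $\cZ_\cV^4$. The point $([A],z_i)$ has a single preimage $\tilde z_i$, and the germ of the map at $\tilde z_i$ is isomorphic to the germ at the origin of
$$
\tr\times\id\colon\cR\times\C^{54}\lra\C\times\C^{54},
$$
in such a way that $\Gamma_i$ corresponds to $\{0\}\times\C^{54}$.
\end{prop}

\begin{proof}
At a point of $\cZ_\cV^k$ with $k\in\{2,3\}$, the map $(\mathrm{pr}_\cV,\Psi)$ to $\cV\times\Sym^2K^\vee$ is a submersion, by \eqref{eq:dPsi} and Proposition~\ref{prop:rK}(b). As $\widetilde\cS$ is smooth, $\widetilde\cZ_\cV\to\cV$ is smooth over this point, of relative dimension $6$.

Consider now the point $([A],z_i)$. Choose coordinates $(t,s)\in\C\times\C^{54}$ on $\cV$, centered at $[A]$, such that $\Gamma_i=\{t=0\}$. By Proposition~\ref{prop:gamma}, $s$ is a system of coordinates on $\Psi^{-1}(0)$, so $(\Psi,s)$ is a system of local coordinates on $\cV\times G$. It identifies $\widetilde\cZ_\cV$ locally with $\cR\times\C^{54}$, and it remains to compute the function $t$.

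This function vanishes on $\Psi^{-1}(0)$, so its differential at the origin is a nonzero linear form in $\Psi$ alone. This form vanishes on $d\Psi(T_{G,z_i})=\im(r_{K_i})$, hence is a nonzero multiple of $\bp_i$. After pulling back by the multiplication map $K_i^\vee\otimes K_i^\vee\to\Sym^2K_i^\vee$, we can thus write
$$
t=\tr\bigl(\mu\,F(\mu,s)\bigr),\qquad(\mu,s)\in\End(\C^4)\times\C^{54},
$$
where $F$ is a holomorphic matrix and $F(0,0)$ is a nonzero multiple of the matrix of $\bp_i$. This matrix is invertible. Therefore, $(\mu,s)\mapsto(\mu F(\mu,s),s)$ is a local automorphism that preserves the rank of $\mu$, and it transforms $t$ into the trace.

These descriptions hold at every point of $\widetilde\cZ_\cV$, so the fiber over any $[A']\in\cV$ is normal of pure dimension $6$. It is finite over $\sZ_{A'}^{\ge2}$ and restricts to the given \'etale cover over $\sZ_{A'}^2$. Since $\dim(\sZ_{A'}^{\ge3})\le3$ by Theorem~\ref{theo:loci}, this fiber is $\widetilde\sZ_{A'}^{\ge2}$.
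\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(b)]
By the proposition, $\widetilde\sZ_A^{\ge2}$ is smooth outside the points $\tilde z_i$, where its germ is the singular germ $(\cN,0)$. Given $\eps\in\{+,-\}^r$, define $\sX_A^\eps$ by replacing a neighborhood of each $\tilde z_i$ with its preimage in $\cN^{\eps_i}$. All the assertions then follow from Section~\ref{subsec:models}.
\end{proof}

We denote the resulting factorization of the blowup by
$$
\widetilde\sX_A\xrightarrow{\ b_\eps\ }\sX_A^\eps\xrightarrow{\ c_\eps\ }\widetilde\sZ_A^{\ge2},
$$
and we set $P_i\coloneqq b_\eps(E_i)\simeq\P^3$.

The same gluing works in the family. For $\cV$ small, the preimage of $\cZ_\cV^4$ in $\widetilde\cZ_\cV$ is covered by $r$ disjoint charts as in Proposition~\ref{prop:normalform}. Replacing the $i$th chart with its preimage in $\cR^{\eps_i}\times\C^{54}$, we obtain a proper submersion
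\begin{equation}\label{eq:family}
\cX^\eps\lra\cV
\end{equation}
with fiber $\sX_A^\eps$ over $[A]$, and whose fibers over $\cV\setminus\Gamma$ are smooth EPW cubes. By Ehresmann's theorem, $\sX_A^\eps$ is connected and simply connected. The pullback of $\cO_G(1)$ to $\cX^\eps$ restricts to $H$ on $\sX_A^\eps$, and to the polarization on each smooth EPW cube.

\section{Projective resolutions of $\widetilde\sZ_A^{\ge2}$}\label{sec:proj}

We first construct a symplectic form on each $\sX_A^\eps$, without knowing whether this manifold is K\"ahler. We then use it to find a divisor that has nonzero degree on all the $P_i$.

\subsection{The symplectic form}

For a study of limits of symplectic forms in more general degenerations, see \cite[Section~4]{klsv}.

\begin{lemm}\label{lemm:form}
For every $\eps$, the manifold $\sX_A^\eps$ carries an everywhere nondegenerate holomorphic $2$-form.
\end{lemm}

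\begin{proof}
Restrict \eqref{eq:family} to a disc $\Delta\subset\cV$ that meets $\Gamma$ only at its center $0=[A]$. We get a family $f\colon\cX\to\Delta$ with fibers $X_t$, where $X_0=\sX_A^\eps$. By Grauert's theorems, $f_*\Omega^2_{\cX/\Delta}$ is coherent of rank $1$. It is torsion-free, hence free; let $\sigma$ be a generator. Its restriction $\sigma_t$ to $X_t$ is nonzero for all $t$, since otherwise $\sigma$ would be divisible by an equation of $X_t$. In particular, $\sigma_t$ is symplectic for $t\ne0$.

Set $\eta_t\coloneqq\sigma_t+\overline\sigma_t$ and let $\theta$ be the pullback to $\cX$ of a K\"ahler form representing $c_1(\cO_G(1))$. For $t\ne0$, the Fujiki relation reads $\int_{X_t}(u\eta_t+\theta)^6=15\,(u^2q_{\rm BB}(\eta_t)+4)^3$. Comparing the coefficients of $u^2$ and of $u^6$, we get
$$
\int_{X_t}\eta_t^6=15\,\Bigl(\frac1{48}\int_{X_t}\eta_t^2\wedge\theta^4\Bigr)^3 .
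$$
By continuity, this also holds for $t=0$. The map $X_0\to G$ is generically finite onto its image, so $\theta$ is positive definite on a dense open subset of $X_0$. The form $\eta_0^2\wedge\theta^4=2\,\sigma_0\wedge\overline\sigma_0\wedge\theta^4$ is then positive on a dense open subset, and the right side is positive at $t=0$. As $\eta_0^6=20\,\sigma_0^3\wedge\overline\sigma_0^3$, the form $\sigma_0^3$ is not identically zero.

The zero locus of the section $\sigma^3$ of the line bundle $\Omega^6_{\cX/\Delta}$ is thus a proper analytic subset of the connected manifold $X_0$. It has codimension at least $2$ in $\cX$, so it is empty.
\end{proof}

\subsection{The classes of the exceptional lines}

Let $\ell_i^+$ and $\ell_i^-$ be lines in $E_i\subset\P^3\times(\P^3)^\vee$ of respective bidegrees $(1,0)$ and $(0,1)$. The map $b_\eps$ sends $\ell_i^{\eps_i}$ isomorphically onto a line of $P_i$ and contracts $\ell_i^{-\eps_i}$. On the projective manifold $\widetilde\sX_A$, consider the $1$-cycles
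$$
\gamma_i\coloneqq\ell_i^+-\ell_i^- .
$$
The $E_j$ are disjoint and have normal bundles $\cO(-1,-1)$, so $E_j\cdot\gamma_i=0$ for all $i$ and $j$.

\begin{prop}\label{prop:KS}
There are a linear map $\alpha\colon\Sym^2A^\vee\to H^2(\widetilde\sX_A,\C)$ and nonzero constants $\lambda_1,\dots,\lambda_r$ such that
$$
\int_{\gamma_i}\alpha(\xi)=\lambda_i\langle\xi,\bp_i\rangle
$$
for all $\xi$ and all $i$. In particular, the class of each $\gamma_i$ in $H_2(\widetilde\sX_A,\Q)$ is nonzero.
\end{prop}

\begin{proof}
Take $\eps=(+,\dots,+)$ and set $X\coloneqq\sX_A^\eps$ and $W\coloneqq T_{\cV,[A]}=\Sym^2A^\vee$. The Kodaira--Spencer map $\kappa\colon W\to H^1(X,T_X)$ of \eqref{eq:family} is the coboundary of the sequence
$$
0\lra T_X\lra T_{\cX^\eps}\vert_X\lra W\otimes\cO_X\lra0.
$$
Restricting to $P_i$ and dividing by $T_{P_i}$, we see that the composition $\kappa_i$ of $\kappa$ with the natural map $H^1(X,T_X)\to H^1(P_i,N_{P_i/X})$ is the coboundary of
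$$
0\lra N_{P_i/X}\lra N_{P_i/\cX^\eps}\lra W\otimes\cO_{P_i}\lra0.
$$
In the chart $\cR^+\times\C^{54}$, this sequence is the direct sum of the Euler sequence \eqref{eq:euler} and of the identity of $T_{\Gamma_i,[A]}\otimes\cO_{P_i}$. Since $\cO_{\P^3}(-1)$ has no nonzero sections, we obtain
$$
\ker(\kappa_i)=T_{\Gamma_i,[A]}=\bp_i^\perp .
$$

The form of Lemma~\ref{lemm:form} gives an isomorphism $T_X\simeq\Omega_X^1$. Let $a(\xi)\in H^1(X,\Omega^1_X)$ be the image of $\kappa(\xi)$. Since $\P^3$ has no nonzero holomorphic $2$-forms, $P_i$ is Lagrangian, so this isomorphism identifies the quotient $T_X\vert_{P_i}\to N_{P_i/X}$ with the restriction $\Omega_X^1\vert_{P_i}\to\Omega^1_{P_i}$. It therefore takes $\kappa_i(\xi)$ to $a(\xi)\vert_{P_i}\in H^1(P_i,\Omega^1_{P_i})$. Integration over a line identifies the latter space with $\C$. Thus, the integral of $a(\xi)$ over a line of $P_i$ is a linear form in $\xi$ with kernel $\bp_i^\perp$, which we write as $\lambda_i\langle\xi,\bp_i\rangle$ with $\lambda_i\ne0$.

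Using the Hodge decomposition of the projective manifold $\widetilde\sX_A$, we set
$$
\alpha(\xi)\coloneqq b_\eps^*a(\xi)\in H^1(\widetilde\sX_A,\Omega^1_{\widetilde\sX_A})\subset H^2(\widetilde\sX_A,\C).
$$
Its integral over $\ell_i^+$ is $\lambda_i\langle\xi,\bp_i\rangle$, and its integral over the contracted line $\ell_i^-$ is zero.
\end{proof}

\begin{coro}\label{coro:divisor}
There is a divisor $D$ on $\widetilde\sX_A$ such that $D\cdot\gamma_i\ne0$ for all $i$.
\end{coro}

\begin{proof}
On a projective manifold, a $1$-cycle with nonzero rational homology class is not numerically trivial. We recall the argument for $\widetilde\sX_A$. Let $h$ be an ample class. By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, the class of the cycle is $h^4\delta$ for some nonzero $\delta\in\NS(\widetilde\sX_A)_\Q$. By the Hodge index theorem, the form $(\delta,\delta')\mapsto h^4\delta\delta'$ is nondegenerate on $\NS(\widetilde\sX_A)_\Q$.

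Each $\gamma_i$ therefore defines a hyperplane in $\NS(\widetilde\sX_A)_\Q$, and we take $D$ outside these $r$ hyperplanes.
\end{proof}

\subsection{Projectivity}

\begin{proof}[Proof of Theorem~\ref{theo:main}(c)]
Let $D$ be as in Corollary~\ref{coro:divisor} and let $\eps_i$ be the sign of $D\cdot\gamma_i$. On the manifold $X\coloneqq\sX_A^\eps$, consider the line bundle $L\coloneqq\cO_X(b_{\eps*}D)$. Its pullback to $\widetilde\sX_A$ differs from $\cO(D)$ by a combination of the $E_j$, which have degree $0$ on $\gamma_i$. Hence
$$
\deg(L\vert_{P_i})=b_\eps^*L\cdot\ell_i^{\eps_i}=\eps_i\,(b_\eps^*L\cdot\gamma_i)=\eps_i\,(D\cdot\gamma_i)>0.
$$
We can thus choose a Hermitian metric on $L$ whose curvature form $\beta$ restricts to a positive form on each $P_i$.

Embed $\widetilde\sZ_A^{\ge2}$ in a projective space and let $\omega$ be the pullback to $X$ of the Fubini--Study form. It is semipositive, and its null vectors are those killed by the differential of $c_\eps$. These are exactly the vectors tangent to the $P_i$: indeed, $c_\eps$ is a local isomorphism outside the $P_i$, and the map $\cN^\pm\to\End(\C^4)$ is linear and injective on each fiber of $\cN^\pm\to\P^3$. By compactness of the unit tangent bundle of $X$, the form $\beta+m\omega$ is positive for all integers $m\gg0$. It is a curvature form of a line bundle, so $X$ is projective by Kodaira's embedding theorem, and $c_\eps$ is then a projective morphism.

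In the family \eqref{eq:family}, the Hodge numbers are constant near the K\"ahler fiber $X$, so $h^{2,0}(X)=1$. Since $X$ is simply connected and carries a symplectic form (Lemma~\ref{lemm:form}), it is \hk. The pair $(X,H)$ is a deformation of smooth polarized EPW cubes, so $X$ is of $\KKK^{[3]}$-type and $H$ has square $4$ and divisibility $2$. Finally, $H$ is the pullback of an ample line bundle by the birational morphism $c_\eps$ onto a normal variety. It is therefore big and nef, and its large multiples define $c_\eps$.

Replacing $D$ with $-D$ gives the same conclusions for $-\eps$.
\end{proof}

\begin{coro}\label{coro:all}
If $\bp_1,\dots,\bp_r$ are linearly independent in $\Sym^2A$, then all the $2^r$ resolutions $\sX_A^\eps$ are projective \hk\ sixfolds. This is always the case when $r\le2$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:KS}, the $\gamma_i$ are then linearly independent in rational homology, hence also modulo numerical equivalence. We can therefore prescribe the signs of the $D\cdot\gamma_i$ arbitrarily in the proof above. For the last assertion, the $\bp_i$ are pairwise nonproportional by Proposition~\ref{prop:gamma}.
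\end{proof}

\end{document}
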